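\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\sub}{\subseteq}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Minimal elements in orbital varieties]
{Nilpotent elements of minimal support in orbital varieties in
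arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed
field and let $\n$ be the nilradical of a Borel subalgebra. Baur and
Goodwin showed that in good characteristic every parabolic subgroup
has a Richardson element $x$ that is a sum of
$\rank G - \rank C_G(x)$ root vectors with linearly independent
roots. We prove that, in any characteristic and for any nilpotent
orbit $\cO$, there is an element of this form in every irreducible
component of $\cO \cap \n$. There is also one in every connected
component of the intersection of $\cO$ with any Borel-stable subspace
of $\n$. The proof of the second statement extends to unipotent
classes and to all modules with finitely many orbits.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed
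field $k$, with Lie algebra $\g$. Fix a maximal torus $T$ and a Borel
subgroup $B = TN$ with unipotent radical $N$, and put $\n = \Lie N$.
Let $\Phi$ be the root system and let $e_\alpha$, for
$\alpha \in \Phi$, be Chevalley root vectors. For $\Gamma \sub \Phi$
we write
$$
x_\Gamma = \sum_{\alpha \in \Gamma} e_\alpha.
$$
A linear combination $x$ of $m$ root vectors is fixed by a subtorus
of $T$ of codimension at most $m$, so
$m \ge \rank G - \rank C_G(x)$. We call $x$ a {\em minimal element}
if $x = x_\Gamma$, where $\Gamma$ is linearly independent and
$|\Gamma| = \rank G - \rank C_G(x)$.

Let $P \supseteq B$ be a parabolic subgroup and let $\fu$ be the Lie
algebra of its unipotent radical. Then $P$ has a dense orbit in $\fu$
(\cite{Ri}), the {\em Richardson orbit}. K.~Baur and S.~M.~Goodwin
proved in \cite[Thm.~1.1]{BG} that this orbit contains a minimal
element, provided that $\Char k$ is zero or good for $G$. They left
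the case of bad characteristic open. Their proof is by explicit
construction for the classical groups, continuing \cite{BHRR} and
\cite{Ba}, and uses tables of R.~Lawther for the exceptional groups.

Our aim is to show that the existence of minimal elements depends
neither on the characteristic nor on the density of the orbit. Recall
that the irreducible components of $\cO \cap \n$, for $\cO$ a
nilpotent orbit, are called {\em orbital varieties}. The Richardson
orbits are the special ones whose closure is a nilradical $\fu$.

\begin{thm} \label{T:main}
Let $k$ have arbitrary characteristic, let $\cO$ be any nilpotent
$G$-orbit in $\g$ and let $\fa$ be any $B$-stable subspace of $\n$.
\begin{enumerate}
\item[(i)] Every connected component of $\cO \cap \fa$ contains a
minimal element.
\item[(ii)] Every irreducible component of $\cO \cap \n$ contains a
minimal element.
\item[(iii)] If $\Char k$ is zero or good for $G$, then every
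irreducible component of $\cO \cap \fa$ contains a minimal element.
\end{enumerate}
\end{thm}

Taking $\fa = \fu$ in (i), we see that {\em every} nilpotent orbit
that meets $\fu$ has a minimal element in $\fu$. The theorem of Baur
and Goodwin, with no hypothesis on $k$, is the case of the largest
such orbit. It is also a special case of (ii).

The size of $\Gamma$ can vary with the characteristic. For example,
let $G = \Sp_4(k)$ and let $\fu$ have roots
$\varepsilon_1 \pm \varepsilon_2$ and $2\varepsilon_1$. If
$\Char k \ne 2$, then $e_{\varepsilon_1 - \varepsilon_2}$ is a
Richardson element. If $\Char k = 2$, then the two short root vectors
span a $P$-submodule of $\fu$, and one needs
$e_{\varepsilon_1 - \varepsilon_2} + e_{2\varepsilon_1}$. So, contrary
to a remark in \cite[\S 1]{BG}, the symplectic representatives given
there are not all valid in characteristic 2.

\medskip

Representatives of nilpotent orbits in all characteristics are known
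from the classification, see \cite{LS} and \cite{KST}; it is noted in
\cite[\S 2]{KST} that the standard ones for the exceptional groups
have linearly independent supports. Such lists give one point of each
$G$-orbit. They do not place it in a prescribed subspace or orbital
variety, on which $B$ often has infinitely many orbits.

The closest general result that we know is due to E.~Lapid
(\cite{La}). He shows that a dense orbit of a connected {\em solvable}
group in a module contains a vector of minimal support with linearly
independent weights. He chooses the coordinates one at a time, as in
the algorithms of B\"urgstein--Hesselink (\cite{BH}) and Goodwin
(\cite{Go}). We proceed in the same way for part (i). The new point
is that Zariski's connectedness theorem allows the process to
continue for groups that are not solvable and orbits that are not
dense. The only fact about nilpotent orbits used here is that they are
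finite in number, and so the proof also gives the following.

\begin{thm} \label{T:general}
Let $k$ have arbitrary characteristic.
\begin{enumerate}
\item[(i)] Let $H$ be a connected linear algebraic group and let $V$
be a rational $H$-module. Let $v_1,\dots,v_n$ be a basis of $V$ in
which a Borel subgroup is triangular and one of its maximal tori is
diagonal. Then $H$ has finitely many orbits in $V$ if and only if
every orbit contains a vector $v = \sum_{i \in \Gamma} v_i$ whose
summands have linearly independent weights. In this case we can take
$|\Gamma| = \rank H - \rank H_v$.
\item[(ii)] Let $\mathcal C$ be a unipotent class of $G$ and let
$A \sub N$ be a closed connected normal subgroup of $B$. Then every
connected component of $\mathcal C \cap A$ contains a product of root
elements $u = \prod_{\alpha \in \Gamma} u_\alpha(1)$, taken in order
of non-decreasing height, with $\Gamma$ linearly independent and
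$|\Gamma| = \rank G - \rank C_G(u)$.
\end{enumerate}
\end{thm}

Part (ii) of Theorem \ref{T:main} needs a second ingredient, as the
argument for (i) cannot separate irreducible components that meet. We
show in Theorem \ref{T:bal} that every nilpotent element $x$ has degree
1 for a $\Z$-grading of $\g$ whose parabolic subgroup $P$ satisfies
$\dim P \cdot x = \frac12 \dim G \cdot x$. For this we do use the
classification of nilpotent orbits. We do not know whether (iii)
holds in bad characteristic for all $\fa$.

\medskip

Section \ref{S:prelims} collects facts on gradings and orbital
varieties. Theorems \ref{T:main}(i) and \ref{T:general} are proved in
Section \ref{S:conn}. In Section \ref{S:irr} we prove Theorem
\ref{T:main}(iii), and deduce Theorem \ref{T:main}(ii) from the
existence of the gradings just mentioned. In bad characteristic these
are constructed in Section \ref{S:class} for the classical groups and
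in Section \ref{S:exc} for the exceptional groups.

\section{Preliminaries} \label{S:prelims}

All subgroups, including stabilizers, are given their reduced
structure. The rank of a group is the dimension of a maximal torus.
In every characteristic $G$ has finitely many nilpotent orbits (see
\cite{HS}, \cite{LS}) and finitely many unipotent classes
(\cite{Lu}).

\subsection{Gradings}

By a {\em grading} we mean a homomorphism $\lambda : \Z\Phi \to \Z$.
It determines a decomposition $\g = \bigoplus_j \g_j$. We write
$P = P_\lambda$, $L$, $U$ and $U^-$ for the parabolic subgroup, Levi
subgroup and unipotent subgroups corresponding to $\g_{\ge 0}$,
$\g_0$, $\g_{>0}$ and $\g_{<0}$. Some positive multiple of $\lambda$
is induced by a cocharacter $\tau$ of $T$. For a graded vector space
$E$ we put
$$
s(E) = \dim E_{\ge 0} - \dim E_{<0}.
$$

If $K$ is a closed subgroup normalized by $\tau$, then $K \cap P$ and
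$K \cap U^-$ have Lie algebras $(\Lie K)_{\ge 0}$ and $(\Lie K)_{<0}$,
see \cite[Prop.~2.1.8]{CGP}. Suppose that $K$ acts on a variety and
that the stabilizer $K_y$ of a point $y$ is also normalized by $\tau$.
Then it follows that
\begin{equation} \label{e:split}
\begin{split}
\dim (K \cap P) \cdot y + \dim (K \cap U^-) \cdot y &= \dim K \cdot y, \\
\dim (K \cap P) \cdot y - \dim (K \cap U^-) \cdot y &= s(\Lie K / \Lie K_y).
\end{split}
\end{equation}
This applies to $K = G$ and a point $x \in \g_d$. For such $x$ we also
have
\begin{equation} \label{e:rank}
\rank C_L(x) = \rank C_G(x),
\end{equation}
because $\tau(k^\times)$ lies in a maximal torus of
$\tau(k^\times) C_G(x)$, and so centralizes a maximal torus of
$C_G(x)$.

\subsection{Orbital varieties}

The next lemma goes back to R.~Steinberg (\cite{St}) and
N.~Spaltenstein (\cite{Sp}). We recall their arguments, since we need
them for $\g$ in all characteristics.

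\begin{lem} \label{L:orbital}
Let $\cO$ be a nilpotent orbit. The irreducible components of
$\cO \cap \n$ all have the same dimension, and this is at most
$\frac12 \dim \cO$.
\end{lem}

\begin{proof}
Consider the variety of triples $(x,gB,g'B)$ with
$x \in g \cdot \n \cap g' \cdot \n$. It has dimension $2 \dim \n$ by
the Bruhat decomposition. For $x \in \cO$, the variety of $gB$ with
$x \in g \cdot \n$ has dimension
$\dim (\cO \cap \n) + \dim \n - \dim \cO$. So the triples with
$x \in \cO$ form a variety of dimension
$2\dim(\cO \cap \n) + 2\dim \n - \dim \cO$, which gives the bound.

Let $Y^*$ be the union of the components of maximal dimension, let
$Y$ be one of them and let $y \in Y$. Suppose that $y$ has coefficient
zero at a simple root $\alpha$, and let $P_\alpha$ be the
corresponding minimal parabolic subgroup. The set $P_\alpha \cdot Y$
is irreducible and closed in $\cO$, and it either equals $Y$ or has
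dimension $\dim Y + 1$. Its intersection with $\n$ is defined by the
vanishing of the coefficient of $e_{-\alpha}$, and so lies in $Y^*$.
In particular $P_\alpha \cdot y \sub Y^*$.

Now any point of $\cO \cap \n$ is $B$-conjugate to a point
$\dot w \cdot y$ with $y \in Y^*$ and $w$ in the Weyl group. If
$w \ne 1$, choose a simple root $\alpha$ with $w\alpha < 0$. Then $y$
has coefficient zero at $\alpha$, so $\dot s_\alpha \cdot y \in Y^*$.
Induction on the length of $w$ gives $\dot w \cdot y \in Y^*$.
\end{proof}

\section{Connected components} \label{S:conn}

In this section $H$ is any connected linear algebraic group, acting on
an affine variety $V$, and $T \sub B$ are a maximal torus and a Borel
subgroup of $H$.

\begin{lem} \label{L:zariski}
Let $\pi : E \to V$ be an $H$-equivariant morphism, where $E$ is
irreducible and quasi-projective. Suppose that
$V' = \overline{\pi(E)}$ has a dense $H$-orbit, and that some fibre of
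$\pi$ has a nonempty complete connected component $X$. Then every
$H$-invariant regular function $\phi$ on $E$ is constant.
\end{lem}

\begin{proof}
Suppose that $\phi$ is not constant. Then it takes infinitely many
values on the preimage of the dense orbit. By invariance it takes each
of these values on every fibre over that orbit. So
$(\pi,\phi) : E \to V' \times \bP^1$ is dominant. By taking the closure
of its graph, we embed $E$ as an open subset of an irreducible variety
$\overline E$, on which $(\pi,\phi)$ extends to a proper morphism
$(\overline\pi,\overline\phi)$.

Let $\overline E \xrightarrow{\rho} Z \to V'$ be the Stein
factorization of $\overline\pi$. The variety $Z$ is irreducible and
finite over $V'$, and the fibres of $\rho$ are the connected
components of the fibres of $\overline\pi$. The image of
$(\rho,\overline\phi)$ is closed in $Z \times \bP^1$ and has dimension
$\dim V' + 1$, so it is the whole of $Z \times \bP^1$. Hence
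$\overline\phi$ maps every fibre of $\rho$ onto $\bP^1$.

The set $X$ is open in a fibre of $\overline\pi$, since $E$ is open in
$\overline E$. It is closed in that fibre, since it is complete. So
$X$ is a fibre of $\rho$. This is impossible, as
$\overline\phi(X) = \phi(X) \sub \bA^1$.
\end{proof}

A closed $B$-stable subvariety $A$ of $V$ is called {\em triangular}
if it is identified with $\bA^n$ by coordinates $z_1,\dots,z_n$, and
there are characters $\chi_1,\dots,\chi_n$ of $B$, such that
$$
z_i(b \cdot a) - \chi_i(b) z_i(a)
$$
depends only on $b$ and $z_1(a),\dots,z_{i-1}(a)$, and vanishes for
$b \in T$.

\begin{prop} \label{P:conn}
Let $A \sub V$ be triangular and let $\cO$ be an $H$-orbit. Suppose
that some open neighbourhood of $\cO \cap A$ in $A$ meets only
finitely many $H$-orbits. Then every connected component $Y$ of
$\cO \cap A$ contains a point $a = (a_1,\dots,a_n) \in \{0,1\}^n$ such
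that the characters $\chi_i$ with $a_i = 1$ are linearly independent,
and their number is $\rank H - \rank H_a$.
\end{prop}

\begin{proof}
The group $B$ acts on the space $\bA^i$ of the first $i$ coordinates.
Given $a_1,\dots,a_i \in \{0,1\}$, let $\Omega_i \sub \bA^i$ and $B_i$
be the $B$-orbit and the stabilizer of $(a_1,\dots,a_i)$. Put
$$
A_i = \Omega_i \times \bA^{n-i}, \qquad Y_i = Y \cap A_i, \qquad
\Gamma_i = \{j \le i \mid a_j = 1\}.
$$
We choose the $a_i$ inductively so that:
\begin{enumerate}
\item[(a)] the $\chi_j$ with $j \in \Gamma_i$ are linearly independent,
and $\rank B_i = \rank H - |\Gamma_i|$;
\item[(b)] $Y_i$ is nonempty and closed in $\cO$.
\end{enumerate}
Both hold for $i = 0$. Assume that they hold for some $i < n$. By (a),
the identity component $T_i$ of the common kernel in $T$ of the
$\chi_j$, for $j \in \Gamma_i$, is a maximal torus of $B_i$. The group
$B_i$ acts by affine transformations on the line
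$\ell = \{(a_1,\dots,a_i)\} \times \bA^1$, and $T_i$ acts on $\ell$
linearly, through $\chi_{i+1}$.

We claim that $B_i^\circ$ acts nontrivially on $\ell$. If not, then
there is a nonconstant $B_i$-invariant polynomial on $\ell$, and this
defines a $B$-invariant function on $B \times^{B_i} \ell$. The natural
map from $B \times^{B_i} \ell$ to the smooth variety
$\Omega_i \times \bA^1$ is finite and bijective, so a power of this
function descends. We obtain a nonconstant $B$-invariant regular
function on $A_i$. This gives a nonconstant $H$-invariant regular
function on the irreducible variety
$$
E = \{(hB,v) \in H/B \times V \mid h^{-1} \cdot v \in A_i\}.
$$
Let $\pi : E \to V$ be the projection. Since $Y_i \ne \varnothing$, a
dense open subset of $A_i$ meets only finitely many orbits. So the
closure of $\pi(E) = H \cdot A_i$ has a dense orbit. For $x \in \cO$,
the set $\{hB \mid h^{-1} \cdot x \in Y_i\}$ is nonempty and complete
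by (b). It is open in $\pi^{-1}(x)$, because $Y$ is open in
$\cO \cap A$. This contradicts Lemma \ref{L:zariski}, and the claim
follows. There are now two cases.

\smallskip

{\em Case 1.} $B_i^\circ$ is transitive on $\ell$.

Put $a_{i+1} = 0$. Then $A_{i+1} = A_i$ and
$T_i \sub B_{i+1} \sub B_i$, so (a) and (b) hold for $i+1$.

\smallskip

{\em Case 2.} $B_i^\circ$ is not transitive on $\ell$.

The image of $B_i^\circ$ in the affine group of $\ell$ is then a
one-dimensional torus, and so equals the image of $T_i$. Thus
$\chi_{i+1}$ is nontrivial on $T_i$, and $0$ is the only fixed point
of $B_i^\circ$. It follows that $B_i$ fixes $0$ and acts through
$\chi_{i+1}$. So $B$ has exactly two orbits in $\Omega_i \times \bA^1$:
a closed one through $(a_1,\dots,a_i,0)$ and an open one through
$(a_1,\dots,a_i,1)$.

If $Y_i$ meets the preimage of the closed orbit, put $a_{i+1} = 0$.
Then $Y_{i+1}$ is nonempty and closed in $Y_i$, and $B_{i+1} = B_i$.
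Otherwise put $a_{i+1} = 1$. Then $Y_{i+1} = Y_i$, and $B_{i+1}$ is
the kernel of $\chi_{i+1}$ in $B_i$, which has rank $\rank B_i - 1$.
For either choice (a) and (b) hold for $i+1$.

\smallskip

At the end we have a point $a$ with $A_n = B \cdot a$. As $Y$ is
$B$-stable, (b) says that $a \in Y$ and that $B \cdot a$ is closed in
$\cO$. Hence $H_aB = \{h \mid h^{-1} \cdot a \in B \cdot a\}$ is closed
in $H$. A maximal torus of $H_a$ has a fixed point on the complete
variety $H_aB/B$, so some maximal torus of $H_a$ lies in
$H_a \cap B = B_n$. Therefore $\rank H_a = \rank B_n$, and (a)
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main}(i) and \ref{T:general}]
The subspace $\fa$ is a sum of root spaces, and it is triangular when
its roots are listed in order of non-decreasing height. Proposition
\ref{P:conn}, with $H = G$ and $V = \g$, gives Theorem
\ref{T:main}(i).

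For Theorem \ref{T:general}(i), take $A = V$. The converse implication
holds because there are only finitely many sets $\Gamma$.

In Theorem \ref{T:general}(ii), the group $A$ is the product of its
root subgroups in order of non-decreasing height. The resulting
coordinates are triangular for the conjugation action, by the
commutator formula. So the proposition applies with $H = V = G$.
\end{proof}

\section{Irreducible components} \label{S:irr}

We return to the reductive group $G$. To reach a given irreducible
component we apply Proposition \ref{P:conn} to a graded piece of $\g$.
In good characteristic this follows the reduction to prehomogeneous
spaces in \cite{DLP}.

\subsection{Reduction to a graded piece}

\begin{lem} \label{L:graded}
Let $\lambda$ be a grading, let $x \in \cO \cap \g_d$ with $d \ge 1$,
and let $Y$ be a closed subset of $\cO \cap \fa$. If
$Y \cap P \cdot x$ is dense in $W = \fa \cap \g_{\ge d}$, then $Y$
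contains a minimal element.
\end{lem}

\begin{proof}
Since $Y$ is closed in $\cO$, we have $\cO \cap W \sub Y$. The
projection $\g_{\ge d} \to \g_d$ maps $P \cdot x$ onto $L \cdot x$, and
$W$ onto $A = \fa \cap \g_d$. So $L \cdot x \cap A$ is dense in $A$,
and hence open in $A$. The space $A$ is triangular for the Borel
subgroup $B \cap L$ of $L$. Proposition \ref{P:conn}, for $L$ acting on
$\g_d$, gives $x_\Gamma \in L \cdot x \cap A \sub Y$ with $\Gamma$
linearly independent and $|\Gamma| = \rank L - \rank C_L(x)$. By
\eqref{e:rank}, $x_\Gamma$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(iii)]
When $\Char k$ is zero or good, there are a grading and an element
$x \in \cO \cap \g_2$ such that $P \cdot x$ is open in $\g_{\ge 2}$,
see \cite[5.3 and 5.9]{Ja}. By the Bruhat decomposition,
$$
\cO \cap \fa = \bigcup_w B \cdot (\dot w P \cdot x \cap \fa).
$$
Each set $\dot w P \cdot x \cap \fa$ is open in the vector space
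$\dot w \cdot \g_{\ge 2} \cap \fa$. So the nonempty terms of the union
are irreducible, and any irreducible component $Y$ contains one of
them. Now apply Lemma \ref{L:graded} to $\dot w \cdot x$ and
$w\lambda$.
\end{proof}

In bad characteristic such a grading need not exist, and we use the
following substitute. Let $x \in \g_1$ and put $\fc = \Lie C_G(x)$. As
$P \cdot x$ lies in a conjugate of $\n$, Lemma \ref{L:orbital} gives
$\dim P \cdot x \le \frac12 \dim G \cdot x$. By \eqref{e:split}, this
says that
\begin{equation} \label{e:ineq}
s(\g/\fc) = \dim P \cdot x - \dim U^- \cdot x \le 0.
\end{equation}

\begin{defn}
A grading is {\em balanced} for $x$ if $x \in \g_1$ and equality holds
in \eqref{e:ineq}, that is,
$\dim P \cdot x = \dim U^- \cdot x = \frac12 \dim G \cdot x$.
\end{defn}

\begin{thm} \label{T:bal}
In any characteristic, every nilpotent orbit contains an element that
has a balanced grading.
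\end{thm}

The proof occupies \S \ref{ss:dist} and Sections \ref{S:class} and
\ref{S:exc}. We first show how the theorem is used.

\begin{proof}[Proof of Theorem \ref{T:main}(ii)]
Let $\lambda$ be balanced for $x \in \cO$, let $C = C_G(x)$, and let
$Y$ be an irreducible component of $\cO \cap \n$. A conjugate of
$P \cdot x$ lies in $\cO \cap \n$, so $\dim Y = \frac12 \dim \cO$ by
Lemma \ref{L:orbital}.

Choose an irreducible component $G'$ of $\{g \mid g \cdot x \in Y\}$ of
dimension $\dim Y + \dim C$. It is stable under left multiplication by
$B$, and $G' \cap B \dot w P$ is dense in $G'$ for some $w$. Replacing
$x$, $\lambda$ and $G'$ by $\dot w \cdot x$, $w\lambda$ and
$G' \dot w^{-1}$, we may assume that $w = 1$. Since
$G' \cap BP = (B \cap U^-)(G' \cap P)$, we obtain
$$
\dim Y + \dim C \le
\dim (B \cap U^-) + \dim (Y \cap P \cdot x) + \dim (C \cap P).
$$
Put $W = \n \cap \g_{\ge 1}$. We have
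$\dim (B \cap U^-) = \dim U^- - \dim W$ and
$\dim C - \dim (C \cap P) = \dim (C \cap U^-)$. Therefore
$$
\dim W - \dim (Y \cap P \cdot x) \le \dim U^- \cdot x - \dim Y = 0.
$$
So $Y \cap P \cdot x$ is dense in $W$, and Lemma \ref{L:graded}
applies.
\end{proof}

\subsection{Reduction to distinguished elements} \label{ss:dist}

\begin{lem} \label{L:levi}
Let $M \supseteq T$ be a Levi subgroup of $G$. If $x \in \Lie M$ has a
balanced grading with respect to $M$, then it has one with respect to
$G$.
\end{lem}

\begin{proof}
The root lattice of $M$ is a direct summand of $\Z\Phi$, so the given
grading extends to a grading $\lambda$ for $G$. Choose a grading $\nu$
that vanishes on the roots of $M$ and on no other roots, and put
$\lambda_\pm = \lambda \pm r\nu$ for a large integer $r$. The element
$x$ has degree 1 for both $\lambda_+$ and $\lambda_-$.

The space $\g/\fc$ is bigraded by $\lambda$ and $\nu$. Its part of
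$\nu$-degree zero is $\Lie M/\Lie C_M(x)$, which contributes $0$ to
$s(\g/\fc)$ for both $\lambda_+$ and $\lambda_-$. Every other bigraded
piece contributes with opposite signs for $\lambda_+$ and $\lambda_-$.
So the two values of $s(\g/\fc)$ have sum zero. By \eqref{e:ineq}, both
are zero.
\end{proof}

Every nilpotent element is distinguished in the Lie algebra of some
Levi subgroup. Moreover, passing to the adjoint group induces an
equivariant bijection on nilpotent elements (\cite[2.7]{Ja}). So it
suffices to prove Theorem \ref{T:bal} for distinguished orbits, and for
one simple group of each type.

Let $G$ be simple. A {\em distinguished parabolic subgroup} is a group
$P_\lambda$ such that $\lambda$ takes only the values $0$ and $1$ on
simple roots and $\dim \g_0 = \dim \g_1$.

\begin{lem} \label{L:dist}
Theorem \ref{T:bal} holds for the $G$-orbit of a Richardson element of
a distinguished parabolic subgroup $P = P_\lambda$.
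\end{lem}

\begin{proof}
Let $y$ be a Richardson element and let $x$ be its component in
$\g_1$. Then $L \cdot x$ is dense in $\g_1$, so $C_L(x)$ is finite.
Hence $\dim C_U(y) = \dim C_P(y) = \dim L$, and
$\dim U \cdot y = \dim \g_{\ge 2}$. Orbits of unipotent groups on
affine varieties are closed, so $U \cdot y = x + \g_{\ge 2}$. Thus $x$
is a Richardson element, and
$\dim P \cdot x = \dim U^- \ge \dim U^- \cdot x$.
\end{proof}

When $\Char k$ is zero or good, Lemma \ref{L:dist} covers all
distinguished orbits, by the Bala--Carter--Pommerening theorem
(\cite[\S 4]{Ja}). There remain the groups of types $B$, $C$ and $D$
in characteristic 2, and the exceptional groups in bad characteristic.

\section{Classical groups} \label{S:class}

In this section $\Char k = 2$. We prove Theorem \ref{T:bal} for types
$B$, $C$ and $D$ together, without assuming that $x$ is distinguished.
We decompose the natural module into blocks and grade each block
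separately.

\subsection{Notation}

Let $V$ be a space with a nondegenerate alternating form $(\,,)$. Call
an endomorphism $a$ {\em alternating} if $(av,v) = 0$ for all $v$. It
is then self-adjoint, and all its powers are alternating. To a
nilpotent element $x \in \g$ we attach a nilpotent alternating
endomorphism $a$, and a quadratic form $q$ on $V$ with polar form
$\beta$. We also fix a number $\kappa$ depending on the type.

\smallskip

{\em Type $C$.} Let $G = \Sp(V)$ and $q(v) = (xv,v)$. Then $\beta = 0$,
so $q = (u,\cdot)^2$ for a unique $u \in V$. Put $a = x + (u,\cdot)u$
and $\kappa = \frac12$. The element $x$ stabilizes a complete isotropic
flag, and $u$ lies in its Lagrangian member, so $a$ is nilpotent. This
is the passage to S.~Kato's exotic nilpotent cone, see \cite{Ka}.

\smallskip

{\em Type $D$.} Let $G = \SO(V,q)$, where $q$ has polar form
$\beta = (\,,)$. Put $a = x$ and $\kappa = 0$.

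\smallskip

{\em Type $B$.} Let $G = \SO(\tilde V,Q)$, and let $V$ be the quotient
of $\tilde V$ by the one-dimensional radical of the polar form of $Q$.
The element $x$ kills this radical. Let $a$ be the map induced on $V$,
let $q(v) = Q(xv)$ and put $\kappa = 1$. Then $\beta(v,w) = (av,aw)$.

\smallskip

In each type $(a,q)$ determines $x$, and in type $B$ the homomorphism
$G \to \Sp(V)$ is bijective. So $C_G(x)$ maps bijectively onto a
subgroup of finite index in the stabilizer $C'$ of $(a,q)$ in
$\Sp(V)$.

We say that a decomposition $V = \bigoplus_{j \in \kappa + \Z} V_j$ is
{\em adapted} if
$$
(V_i,V_j) = 0 \text{ for } i + j \ne 0, \qquad aV_j \sub V_{j+1},
\qquad q(V_j) = 0 \text{ for } j \ne -\kappa.
$$
The cocharacter of $\Sp(V)$ that acts on $V_j$ by $t^{2j}$ then scales
$a$ by $t^2$ and $q$ by $t^{4\kappa}$. It comes from a cocharacter of
$G$, which scales $x$ by $t^2$ and is even on all roots. After
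conjugating it into $T$ and halving, we have a grading with
$x \in \g_1$.

We have $s(\fc) = s(\Lie C')$, since each side is determined by the
dimensions of the intersections with $P$ and $U^-$. Also
$s(\g) = \dim \g_0$ equals $\dim \fsp(V)_0$ in types $B$ and $C$, and
equals $\dim \fsp(V)_0 - \dim V_0$ in type $D$. So it suffices to find
an adapted decomposition with
\begin{equation} \label{e:goal}
s(\fsp(V)/\Lie C') =
\begin{cases} 0 & \text{in types $B$ and $C$,} \\
\dim V_0 & \text{in type $D$.} \end{cases}
\end{equation}
For the rest of this section, $P$ and $U^-$ denote the subgroups of
$\Sp(V)$ defined by the decomposition.

\subsection{A single block} \label{ss:block}

A {\em block} of length $m$ is a subspace $F$ with $a^m F = 0$ and
with a basis $a^ie$, $a^if$ ($0 \le i < m$) such that
$$
(a^ie,a^jf) = \delta_{i+j,m-1}, \qquad (a^ie,a^je) = (a^if,a^jf) = 0.
$$
The centralizer of $a$ in $\Sp(F)$ is $R_F = \SL_2(k[t]/(t^m))$, where
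$t$ acts as $a$.

The {\em index} of a quadratic form on $F$ with polar form $\beta$ is
the least $l \ge 0$ such that it vanishes on $a^lF$. Since $\beta$ must
then vanish on $a^lF$, we have $2l \ge m$ in type $D$ and
$2l \ge m-2$ in type $B$. If $q$ has index $l$, then the forms of index
at most $l$ are the $q + \xi^2$ with $\xi \in (F/a^lF)^*$. They form an
affine space of dimension $2l$.

The group $R_F$ is transitive on the forms of a given index. In type
$C$ this holds because $R_F$ is transitive on each
$a^iF \setminus a^{i+1}F$. In type $D$ it is W.~Hesselink's result that
a nilpotent element of an orthogonal Lie algebra with just two Jordan
blocks, both of size $m$, is determined up to isometry by its index
(\cite[3.5]{He}; see also \cite[\S 2.3]{KST}). In type $B$, identify
$F$ with $a^2 \hat F$ for a block $\hat F$ of length $m+2$, so that
$\beta$ is the restriction of the alternating form of $\hat F$. A form
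of index $l \ge 1$ on $F$ extends to a form of type $D$ and index
$l+2$ on $\hat F$. So the claim for type $B$ follows from that for
type $D$.

Thus the orbit of a form $q$ of index $l$ has dimension $2l$. Moreover
we may choose $e$ and $f$ so that $q = q_0 + \xi_0^2$. Here $q_0$ is
the form with polar form $\beta$ that vanishes on all basis vectors,
and $\xi_0$ is the coefficient of $a^{l-1}e$, or is zero if $l = 0$. We
then get an adapted decomposition of $F$ by setting
\begin{equation} \label{e:deg}
\deg a^ie = i + 1 - l - \kappa, \qquad \deg a^if = i + l + \kappa - m.
\end{equation}

Put $\Delta = \deg f - \deg e = 2l + 2\kappa - 1 - m$. Let
$\sigma = \max(0,m - |\Delta|)$ be the number of degrees common to the
two chains, and let $d = \dim F_0$. Then
$$
s(\fsp(F)) = \dim \fsp(F)_0 = m + \sigma + d/2.
$$
The Lie algebra of $R_F$ has a basis with degrees $i$, $i + \Delta$ and
$i - \Delta$ for $0 \le i < m$. So $s(\Lie R_F) = m + 2\sigma$, and
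\begin{equation} \label{e:block1}
s(\fsp(F)/\Lie R_F) = d/2 - \sigma.
\end{equation}

Next, for $g \in R_F$ write $g \cdot q = q + \xi^2$ with
$\xi \in (F/a^lF)^*$. The form $q$ is homogeneous. So $\xi$ vanishes in
degrees greater than $-\kappa$ if $g \in P$, and it vanishes in degrees
at most $-\kappa$ if $g \in U^-$. The vectors $a^ie$ with $i < l$ all
have degree at most $-\kappa$. Let $b$ be the number of vectors $a^if$
with $i < l$ that have degree at most $-\kappa$. Then
$\dim (R_F \cap P) \cdot q \le l + b$ and
$\dim (R_F \cap U^-) \cdot q \le l - b$. These dimensions add up to
$2l$ by \eqref{e:split}, so
\begin{equation} \label{e:block2}
\dim (R_F \cap P) \cdot q - \dim (R_F \cap U^-) \cdot q = 2b.
\end{equation}
From \eqref{e:deg} we read off the following values. The last column is
the sum of \eqref{e:block1} and \eqref{e:block2}.
$$
\begin{array}{c|c|c|c|c|c}
\text{type} & \text{range} & \sigma & b & d & d/2 - \sigma + 2b \\ \hline
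C & 0 \le l \le m & 2\min(l,m-l) & \min(l,m-l) & 0 & 0 \\
D & 2l > m & 2(m-l)+1 & m-l+1 & 2 & 2 \\
D & 2l = m & m-1 & l & 2 & 2 \\
B & l = m & 0 & 0 & 0 & 0 \\
B & m-1 \le 2l < 2m & 2(m-l)-1 & m-l-1 & 2 & 0 \\
B & 2l = m-2 & m-1 & l & 2 & 0
\end{array}
$$
This proves \eqref{e:goal} when $V$ is a block.

\subsection{General case}

The space $V$ is an orthogonal sum of blocks. Indeed, let $m$ be
minimal with $a^m = 0$. Choose $e$ with $a^{m-1}e \ne 0$, and then $f$
with $(a^ie,f) = \delta_{i,m-1}$. These vectors generate a block, and
we continue in its orthogonal complement. The blocks are also
orthogonal for $\beta$.

Let $K$ be the centralizer of $a$ in $\Sp(V)$, and let
$R = \prod_F R_F \sub K$. By \S \ref{ss:block}, $R$ has finitely many
orbits on the quadratic forms with polar form $\beta$. So some
$R$-orbit in $K \cdot q$ has dimension $\dim K \cdot q$. After moving
the blocks by an element of $K$, we may therefore assume that
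\begin{equation} \label{e:generic}
\dim R \cdot q = \dim K \cdot q.
\end{equation}
Now grade each block by \eqref{e:deg}. This is an adapted decomposition
of $V$. We compute the two terms of
$$
s(\fsp(V)/\Lie C') = s(\fsp(V)/\Lie K) + s(\Lie K/\Lie C').
$$

By \eqref{e:split} and \eqref{e:generic}, the orbits of $q$ under
$K \cap P$ and $K \cap U^-$ have the same dimensions as its orbits
under $R \cap P$ and $R \cap U^-$ respectively. So the second term is
the sum of \eqref{e:block2} over the blocks.

For the first term, let $E$ be the algebra of endomorphisms commuting
with $a$, and let $E'$ be the space of $y \in E$ such that $y$ and $ay$
are alternating. Write $g^*$ for the adjoint of $g$. Then $K$ is the
fibre over $1$ of the map $E \to E'$, $g \mapsto g^*g$. The
differential $y \mapsto y + y^*$ of this map at $1$ is surjective. This
is clear on the components between distinct blocks. On a single block,
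$E'$ consists of the scalar matrices over $k[t]/(t^m)$, and $y + y^*$
is the trace of $y$. Hence $\Lie K = \fsp(V) \cap E$, and
$$
\fsp(V)/\Lie K \cong \bigoplus_F \fsp(F)/\Lie R_F \ \oplus
\bigoplus_{\{F,F'\}} \Hom(F,F')/\Hom_{k[a]}(F,F'),
$$
where the second sum is over unordered pairs of distinct blocks.

Identify $\Hom(F,F')$ with $F \otimes F'$. This space is $\Z$-graded
and has a nondegenerate symmetric form pairing degrees $j$ and $-j$.
The operator $\theta = a \otimes 1 + 1 \otimes a$ is self-adjoint of
degree 1, with kernel $\Hom_{k[a]}(F,F')$. So the form $(\theta y,y')$
is nondegenerate on the quotient, and it pairs degree $j$ with degree
$-1-j$. Therefore $s$ vanishes on each summand of the second sum, and
the first term is the sum of \eqref{e:block1} over the blocks.

The table now gives \eqref{e:goal}. This proves Theorem \ref{T:bal} for
the classical groups.

\section{Exceptional groups} \label{S:exc}

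Let $G$ be simple of exceptional type, in characteristic $p > 0$. We
use the following part of the classification of nilpotent orbits by
M.~W.~Liebeck and G.~M.~Seitz, with their labels (\cite[Tables 14.1 and
22.1.1--22.1.5]{LS}). Each distinguished nilpotent orbit either is
covered by Lemma \ref{L:dist}, or is one of the nine orbits in Table
\ref{tab}. For these nine, $x_\Gamma$ is a representative and
$\dim C_G(x_\Gamma) = c$. The sets $\Gamma$ are quoted from
\cite[\S 1]{KST}, except that for $(C_3(a_1))_2$, which is quoted from
\cite[\S 5]{Vo}.

In the table, roots are given by their coefficients, and gradings by
their values on the simple roots, both in Bourbaki's order. We write
$\bar i$ for $-i$.

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.25}
$$
\begin{array}{c|c|l|c|c|c}
G,\,p & \text{orbit} & \Gamma & \lambda & h & c \\ \hline
G_2,\,3 & (\tilde A_1)_3 & 21,\ 32 & 1\bar1 & 10 & 6 \\ \hline
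F_4,\,2 & (C_3)_2 & 0001,\ 1110,\ 0120,\ 1222
 & 3\bar531 & 1012 & 10 \\
F_4,\,2 & (C_3(a_1))_2 & 1100,\ 0121,\ 1122,\ 1242
 & \bar12\bar11 & \bar13\bar11 & 14 \\
F_4,\,2 & (\tilde A_2A_1)_2 & 0111,\ 1121,\ 0122,\ 1220
 & 11\bar11 & 0101 & 16 \\ \hline
E_7,\,2 & (A_6)_2 & 0000110,\ 0000011,\ 1011000,\ 0111000,
 & \bar1\bar1\bar13\bar12\bar1 & 0002020 & 19 \\
 & & 0101100,\ 0011100,\ 1122100 & & & \\ \hline
E_8,\,2 & (D_7)_2 & 10000000,\ 01110000,\ 01011000,\ 00111000,
 & 1\bar2\bar25\bar2\bar25\bar2 & 21101101 & 22 \\
 & & 00011100,\ 00001110,\ 00000111,\ 11111111 & & & \\
E_8,\,2 & (D_7(a_1))_2 & 00001000,\ 00000001,\ 10100000,\ 00011000,
 & 10001001 & 20002002 & 26 \\
 & & 00000011,\ 01011100,\ 00111100,\ 01121110 & & & \\
E_8,\,2 & (D_5A_2)_2 & 00000011,\ 00000111,\ 11111000,\ 10111100,
 & 00001001 & 00002002 & 34 \\
 & & 01121000,\ 01111100,\ 01011110,\ 00111110 & & & \\
E_8,\,3 & (A_7)_3 & 00001110,\ 00000111,\ 11110000,\ 10111000,
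 & 1\bar1\bar12\bar111\bar1 & 10010110 & 30 \\
 & & 01011100,\ 00111100,\ 01121000,\ 01011111 & & &
\end{array}
$$
\caption{The remaining distinguished orbits} \label{tab}
\end{table}

In each row one checks directly that $\lambda(\alpha) = 1$ and
$h(\alpha) \ge 2$ for all $\alpha \in \Gamma$, and that
$\dim \g_0(h) + \dim \g_1(h) = c$. (Up to the Weyl group, $h$ is the
weighted Dynkin diagram of the complex orbit whose label is obtained by
dropping the final subscript.)

\begin{lem}
In each row of Table \ref{tab}, the grading $\lambda$ is balanced for
$x = x_\Gamma$.
\end{lem}

\begin{proof}
The element $x_\Gamma$ and the groups attached to $\lambda$ and $h$ are
defined over $\Z$. We use the subscript $\bC$ for their complex forms.
The element $x_\bC$ lies in the $P_h$-stable space $\g_{\ge 2}(h)$, so
$$
\dim G_\bC \cdot x_\bC \le \dim \g_{<0}(h) + \dim \g_{\ge 2}(h)
= \dim G - c = \dim G \cdot x.
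$$
Let $\langle\,,\rangle$ be the Killing form of $\g_\bC$. The form
$\langle x_\bC,[y,y'] \rangle$ is nondegenerate on $\g_\bC/\fc_\bC$,
and it pairs $\lambda$-degree $j$ with $\lambda$-degree $-1-j$. So
$\lambda$ is balanced for $x_\bC$. By upper semicontinuity of the
dimension of stabilizers over $\Z$, we get
$$
\dim U^- \cdot x \le \dim U^-_\bC \cdot x_\bC
= \tfrac12 \dim G_\bC \cdot x_\bC \le \tfrac12 \dim G \cdot x.
$$
With \eqref{e:split}, this gives equality in \eqref{e:ineq}.
\end{proof}

This completes the proof of Theorem \ref{T:bal}, and hence of Theorem
\ref{T:main}.

\begin{thebibliography}{BHRR}

\bibitem[Ba]{Ba} K.~Baur, {\em Richardson elements for classical Lie
algebras}, J. Algebra {\bf 297} (2006), 168--185.

\bibitem[BG]{BG} K.~Baur and S.~M.~Goodwin, {\em Richardson elements
for parabolic subgroups of classical groups in positive
characteristic}, arXiv:math/0608775.

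\bibitem[BHRR]{BHRR} T.~Br\"ustle, L.~Hille, C.~M.~Ringel and
G.~R\"ohrle, {\em The $\Delta$-filtered modules without
self-extensions for the Auslander algebra of
$k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory {\bf 2} (1999),
295--312.

\bibitem[BH]{BH} H.~B\"urgstein and W.~H.~Hesselink, {\em Algorithmic
orbit classification for some Borel group actions}, Compositio Math.
{\bf 61} (1987), 3--41.

\bibitem[CGP]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, {\em
Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DLP]{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, {\em
Homology of the zero-set of a nilpotent vector field on a flag
manifold}, J. Amer. Math. Soc. {\bf 1} (1988), 15--34.

\bibitem[Go]{Go} S.~M.~Goodwin, {\em Algorithmic testing for dense
orbits of Borel subgroups}, J. Pure Appl. Algebra {\bf 197} (2005),
171--181.

\bibitem[He]{He} W.~H.~Hesselink, {\em Nilpotency in classical groups
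over a field of characteristic 2}, Math. Z. {\bf 166} (1979),
165--181.

\bibitem[HS]{HS} D.~F.~Holt and N.~Spaltenstein, {\em Nilpotent orbits
of exceptional Lie algebras over algebraically closed fields of bad
characteristic}, J. Austral. Math. Soc. Ser. A {\bf 38} (1985),
330--350.

\bibitem[Ja]{Ja} J.~C.~Jantzen, {\em Nilpotent orbits in
representation theory}, in: Lie theory, Progr. Math. {\bf 228},
Birkh\"auser, 2004, 1--211.

\bibitem[Ka]{Ka} S.~Kato, {\em Deformations of nilpotent cones and
Springer correspondences}, Amer. J. Math. {\bf 133} (2011), 519--553.

\bibitem[KST]{KST} M.~Korhonen, D.~I.~Stewart and A.~R.~Thomas, {\em
Representatives for unipotent classes and nilpotent orbits}, Comm.
Algebra {\bf 50} (2022), 1641--1661.

\bibitem[La]{La} E.~Lapid, {\em A greedy open-orbit criterion for
solvable algebraic group actions, with applications to Lusztig's
nilpotent varieties}, arXiv:2608.14413.

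\bibitem[LS]{LS} M.~W.~Liebeck and G.~M.~Seitz, {\em Unipotent and
nilpotent classes in simple algebraic groups and Lie algebras}, Math.
Surveys Monogr. {\bf 180}, Amer. Math. Soc., 2012.

\bibitem[Lu]{Lu} G.~Lusztig, {\em On the finiteness of the number of
unipotent classes}, Invent. Math. {\bf 34} (1976), 201--213.

\bibitem[Ri]{Ri} R.~W.~Richardson, {\em Conjugacy classes in parabolic
subgroups of semisimple algebraic groups}, Bull. London Math. Soc.
{\bf 6} (1974), 21--24.

\bibitem[Sp]{Sp} N.~Spaltenstein, {\em On the fixed point set of a
unipotent element on the variety of Borel subgroups}, Topology
{\bf 16} (1977), 203--204.

\bibitem[St]{St} R.~Steinberg, {\em On the desingularization of the
unipotent variety}, Invent. Math. {\bf 36} (1976), 209--224.

\bibitem[Vo]{Vo} L.~Voggesberger, {\em On the computation of the
nilpotent pieces in bad characteristic for algebraic groups of type
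$G_2$, $F_4$, and $E_6$}, arXiv:2112.04259.

\end{thebibliography}

\end{document}
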